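\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On the Cauchy problem for the Schamel equation\\ and other generalized KdV equations with a rough flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\def\R{\mathbb{R}}
\newcommand\cro[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\noindent {\bf Abstract.}\, We prove that the Schamel equation $\partial_tu+\partial_x^3u+|u|^{1/2}\partial_xu=0$ is globally well-posed in $H^s(\R)$ for $2\le s<5/2$, with unconditional uniqueness. The data are subject to no smallness, decay or non-vanishing condition. The result holds for every equation $\partial_tu+\partial_x^3u+\partial_xf(u)=0$ with a subquintic flux whose derivative is locally H\"older continuous of order $1/2$.
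\\

\noindent
{\bf Keywords:} Schamel equation, low power nonlinearity, global well-posedness\\
{\bf AMS Classification:} 35Q53, 35A01, 35A02, 35B45

\section{Introduction}
This paper concerns real solutions of the generalized Korteweg-de Vries equations
\begin{equation}\label{gkdv}
u_t+u_{xxx}+\partial_xf(u)=0,\qquad (t,x)\in\R^2,
\end{equation}
when $f$ is not twice differentiable. The model cases are $f(u)=\pm|u|^\alpha u$ and $f(u)=\pm|u|^{\alpha+1}$ with $0<\alpha<1$. The value $\alpha=1/2$ gives the equation introduced by Schamel \cite{Sc} for ion-acoustic waves in the presence of trapped electrons. With $F(r)=\int_0^rf$, the mass and the energy are
\[
\int u^2\,dx,\qquad E(u)=\int\Big(\frac12u_x^2-F(u)\Big)dx.
\]

The scaling index of the Schamel equation is $-7/2$, and these two quantities control the $H^1$ norm, so global weak solutions exist by compactness. The difficulty lies at the points where $u$ is small, since $f''$ is unbounded there. One may therefore ask whether the equation is well-posed in any Sobolev space. We answer this question, globally in time, for all $f\in C^1(\R)$ such that
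\begin{equation}\label{hyp}
f(0)=0,\qquad f'\in C^{1/2}_{loc}(\R),\qquad \limsup_{|r|\to\infty}r^{-6}F(r)\le0 .
\end{equation}

\begin{theorem}\label{th}
Assume \eqref{hyp} and let $2\le s<5/2$. Every $u_0\in H^s(\R)$ is the initial value of a solution $u\in C(\R,H^s(\R))$ of \eqref{gkdv}. On any interval $I\ni0$, it is the only solution in $C(I,H^2(\R))$ with this initial value. Its mass and energy are conserved, and
\[
\|u(t)\|_{H^s}\le Ce^{C|t|^3},\qquad C=C(f,s,\|u_0\|_{H^s}).
\]
For each $T>0$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T],H^s)$. On bounded subsets of $H^2$ it is Lipschitz from $H^{-1/2}$ to $C([-T,T],H^{-1/2})$.
\end{theorem}

For smooth $f$ the Cauchy theory goes back to Kato \cite{K} and Kenig, Ponce and Vega \cite{KPV}. For $0<\alpha<1$, the closest results are those of Linares, Miyazaki and Ponce \cite{LMP} and of Friedman, Ria\~no, Roudenko, Son and Yang \cite{FRRSY}. They give local solutions for smooth data in weighted spaces satisfying $\inf_x(1+|x|)^m|u_0(x)|>0$. This condition excludes data which vanish somewhere or decay exponentially, and in particular the solitary waves. Exponentially decaying data were studied numerically in \cite{FRRSY}. To our knowledge, even local well-posedness of the Schamel equation was not known in any space $H^s(\R)$.

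Theorem \ref{th} covers both model nonlinearities for $1/2\le\alpha<4$, and their linear combinations, such as the Schamel-KdV equation. It also provides a global flow near the solitary waves $\frac{25}{16}c^2\operatorname{sech}^4(\frac{\sqrt c}4(x-ct))$ of the flux $|u|^{1/2}u$. The H\"older exponent $1/2$ is an endpoint for our proof. We do not treat $\alpha<1/2$, and we do not claim that the range of $s$ is optimal.

Let us describe the method. In \cite{KPV}, the Kato smoothing effect in $L^\infty_xL^2_T$ is paired with a maximal estimate such as $u\in L^2_xL^\infty_T$. The latter only places $|u|^{1/2}$ in $L^4_xL^\infty_T$, and half a derivative is lost. We use instead a bilinear form of the smoothing effect,
\begin{equation}\label{bil-intro}
\|\partial_x(\psi\bar\chi)\|_{L^2_{T,x}}\lesssim\sigma(\psi)\sigma(\chi),
\end{equation}
where $\psi,\chi$ are frequency pieces of solutions and $\sigma$ measures their $L^2$ norm and the defect in their local mass conservation law. Interpolation with $L^1$ gains half a derivative in $L^{4/3}$ for products of separated frequencies. The other half comes from
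\begin{equation}\label{holder-intro}
\|f'(u(\cdot+y))-f'(u)\|_{L^4}\lesssim|y|^{1/2}\|u_x\|_{L^2}^{1/2},
\end{equation}
which involves only the $H^1$ norm. For comparable frequencies we use a cancellation: if $u$ is a constant plus a monochromatic wave, then the nonlinearity, whatever it is, only rotates the phase of that wave. The local distance to such a wave is again measured by \eqref{bil-intro}. Only a logarithm of the $H^2$ norm is lost in the end.

Several ingredients are borrowed. The proof of \eqref{bil-intro} adapts the bilinear virial identity of Planchon and Vega \cite{PV}; see also Tao \cite{T} for generalized KdV. Ifrim and Tataru \cite{IT} introduced, for cubic equations, the scheme in which frequency localized conservation laws and bilinear bounds are used to control each other. Our corrector \eqref{psi} is a normal form in the sense of Shatah \cite{Sh}. It trades space derivatives of $f(u)$ for a time derivative, as Kato \cite{K2} did for Schr\"odinger equations with rough nonlinearities; see also Pineau and Taylor \cite{PT} for rough derivative nonlinearities. The logarithmic argument is in the spirit of Brezis and Gallou\"et \cite{BG}, and we obtain continuity from frequency weights as in Koch and Tzvetkov \cite{KT}.

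\section{Proof of the main result}
\subsection{Notation}
Until Section \ref{sec-end} we work on $I=[0,T]$, $T\le1$, with solutions in $C(I,H^2)$ such that $\|u\|_{L^\infty_TH^1}\le A$. Set $a=f'$. Since $|u|\le A$, we may continue $a$ by constants outside $[-A,A]$, so that $a$ is bounded and globally $\frac12$-H\"older. Implicit constants may depend on $A$ and on $\|a\|_{C^{1/2}([-A,A])}$. We write $D=-i\partial_x$, $\cro y=1+|y|$ and $g^y=g(\cdot+y)$. The spectrum of a function is the support of its Fourier transform in $x$.

The letters $M,N$ denote elements of $\{\theta^j:j\ge0\}$, with $\theta=4/3$. Fix a smooth real even function $\zeta$, equal to $1$ on $[-1,1]$ and supported in $[-\theta,\theta]$. Let $P_{\le N}=\zeta(D/N)$, $P_1=P_{\le1}$, $P_1^+=\frac12P_1$, and for $N>1$
\[
P_N=P_{\le N}-P_{\le N/\theta},\qquad P_N^+=P_N1_{D>0}.
\]
Then $P_Ng=2\re P_N^+g$ for real $g$, and $P_N^+g$ has its spectrum in
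\[
J_N=[3N/4,4N/3]\quad(N>1),\qquad J_1=[-4/3,4/3].
\]
The choice of $\theta$ ensures that, for $N>1$, $J_N$ does not contain both $\kappa$ and $j\kappa$ for an integer $j\ne1$. We write $M\sim N$ if $N/8\le M\le8N$.

Let $\mathcal B$ be the set of $b\in C_c^\infty(-2,2)$ with $\|b\|_{C^{10}}\le1$. For $b\in\mathcal B$, the kernel $k$ of $b(D/N)P_N^+$ satisfies
\begin{equation}\label{kernel}
|k(y)|+N^{-1}|k'(y)|\lesssim N\cro{Ny}^{-10},
\end{equation}
and $\|\partial_x^{-2}k\|_{L^1}\lesssim N^{-2}$ if $N>1$. On functions with spectrum in $[-CN,CN]$, the operators $b(D/N)$ and $N^{-1}\partial_x$ are convolutions with kernels bounded in $L^1$. They therefore preserve any estimate which is uniform under translations, and we use this without comment. For such a function $g$ we set
\[
g^\sharp(x)=\sup_y\cro{Ny}^{-2}|g(x+y)|.
\]
Writing $g$ as its convolution with a Schwartz kernel at scale $1/N$, we get
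\begin{equation}\label{peetre}
g^\sharp(x)\lesssim\int|g(x+y)|\frac{N\,dy}{\cro{Ny}^2},\qquad
\|g^\sharp\|_{L^2}\lesssim\|g\|_{L^2},\qquad (g_x)^\sharp\lesssim Ng^\sharp .
\end{equation}

\subsection{The bilinear estimate}
A \emph{wave of frequency $N$} is a function $\psi\in C^1(I,L^2)$ with spectrum in $J_N$, given together with a real function $V(t,x)$ such that $|V|\lesssim1$ and $|V_x|\lesssim N$. For $\varphi=b(D/N)\psi$ we have
\begin{equation}\label{law}
\partial_t|\varphi|^2=\partial_x\big(3|\varphi_x|^2-\partial_x^2|\varphi|^2-V|\varphi|^2\big)+S[\varphi],
\end{equation}
where
\[
S[\varphi]=2\re\big(\bar\varphi\,(\partial_t+\partial_x^3)\varphi\big)+\partial_x(V|\varphi|^2).
\]
Define $c(\psi)=\|\psi\|_{L^\infty_TL^2}$ and
\[
\sigma(\psi)^2=\sup_{b\in\mathcal B}\Big(\|\varphi\|_{L^\infty_TL^2}^2+\|S[\varphi]\|_{L^1_{T,x}}\Big).
\]
Both quantities are unchanged when $\psi$ and $V$ are translated. Integrating \eqref{law} gives
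\begin{equation}\label{sigma}
c(\psi)^2\lesssim\sigma(\psi)^2\lesssim\|\psi(0)\|_{L^2}^2+\sup_{b\in\mathcal B}\|S[\varphi]\|_{L^1_{T,x}}.
\end{equation}

\begin{lemma}\label{lem-bil}
Any two waves $\psi,\chi$ satisfy
\[
\sup_y\|\partial_x(\psi\bar\chi^y)\|_{L^2_{T,x}}\lesssim\sigma(\psi)\sigma(\chi),\qquad
\|\psi\|_{L^2_TL^\infty}\lesssim\sigma(\psi).
\]
\end{lemma}

\begin{proof}
Let $N\ge M$ be the frequencies of $\psi$ and $\chi$. By Bernstein's inequality, the quantities
\[
X=\sup_y\|\psi\bar\chi^y\|_{L^2_{T,x}},\qquad Y=\sup_y\|\partial_x(\psi\bar\chi^y)\|_{L^2_{T,x}}
\]
are finite, and we may assume $N\ge8$.

Suppose that $\partial_t\rho=\partial_xj+S$ and $\partial_t\tilde\rho=\partial_x\tilde j+\tilde S$. Differentiating $\iint_{x'<x}\rho(x)\tilde\rho(x')$ in time, we find
\begin{equation}\label{divcurl}
\Big|\int_I\!\int(j\tilde\rho-\rho\tilde j)\Big|\le2\big(\|\rho\|_{L^\infty_TL^1}+\|S\|_{L^1_{T,x}}\big)\big(\|\tilde\rho\|_{L^\infty_TL^1}+\|\tilde S\|_{L^1_{T,x}}\big).
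\end{equation}
For $\tau>0$ let $\varphi=e^{-\tau D}\psi$ and
\[
\rho_0=|\varphi|^2,\qquad\rho_1=\re(\bar\varphi D\varphi)=\frac N4\big(|\varphi+D\varphi/N|^2-|\varphi-D\varphi/N|^2\big).
\]
On $J_N$, the symbols $e^{-\tau\xi}$ and $e^{-\tau\xi}(1\pm\xi/N)$ have the form $Ce^{-\tau N/2}b(\xi/N)$ with $b\in\mathcal B$. Hence \eqref{law} gives, for $i=0,1$,
\[
\partial_t\rho_i=\partial_x(j_i-V\rho_i)+S_i,\qquad
\|\rho_i\|_{L^\infty_TL^1}+\|S_i\|_{L^1_{T,x}}\lesssim N^ie^{-\tau N}\sigma(\psi)^2 .
\]
As forms in $\hat\varphi(\xi_1)\overline{\hat\varphi(\xi_2)}$, the density $\rho_i$ has symbol $\mu^i$, where $\mu=(\xi_1+\xi_2)/2$, and $j_i$ has symbol $\mu^i(3\mu^2+\frac14(\xi_1-\xi_2)^2)$. We mark with a tilde the same objects built from $e^{-\tau D}\chi$, with frequencies $\xi_3,\xi_4$. They obey the same bounds with $M^ie^{4\tau}\sigma(\chi)^2$ on the right, the factor $e^{4\tau}$ being needed only when $M=1$. Set
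\[
Q_\tau(t)=\int\big(j_1\tilde\rho_0-\rho_1\tilde j_0-j_0\tilde\rho_1+\rho_0\tilde j_1\big)dx.
\]
We apply \eqref{divcurl} twice. The terms containing $V$ and $\tilde V$ are bounded by the integral of $|\rho_1|\tilde\rho_0+\rho_0|\tilde\rho_1|$. Thus
\begin{equation}\label{Q}
\Big|\int_IQ_\tau\,dt\Big|\lesssim Ne^{-\tau N/2}\big(\sigma(\psi)^2\sigma(\chi)^2+X^2\big).
\end{equation}
Now $Q_\tau$ is a quartic form in $\psi,\bar\psi,\chi,\bar\chi$ on the hyperplane $\xi_1-\xi_2+\xi_3-\xi_4=0$, with symbol
\[
3(\mu-\tilde\mu)^2(\mu+\tilde\mu)e^{-2\tau(\mu+\tilde\mu)}.
\]
There we have $\mu+\tilde\mu>0$ and $\mu-\tilde\mu=\xi_1-\xi_4=\xi_2-\xi_3$. It follows that
\[
\int_0^\infty Q_\tau\,d\tau=\frac32\|\partial_x(\psi\bar\chi)\|_{L^2}^2 .
\]
Integrating \eqref{Q} in $\tau$ and translating $\chi$, we obtain $Y^2\lesssim\sigma(\psi)^2\sigma(\chi)^2+X^2$. Nash's inequality $\|g\|_{L^2}^3\lesssim\|g_x\|_{L^2}\|g\|_{L^1}^2$ gives $X^2\lesssim Y^{2/3}(\sigma(\psi)\sigma(\chi))^{4/3}$, and the first estimate follows. The second one follows from the first and from $\|g\|_{L^\infty}^3\lesssim\|g_x\|_{L^2}^2\|g\|_{L^1}$, applied to $g=|\psi|^2$.
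\end{proof}

In particular, if the spectra of $\psi$ and $\chi$ are at distance $\gtrsim L$, then
\begin{equation}\label{trans}
\sup_y\|\psi\chi^y\|_{L^2_{T,x}}=\sup_y\|\psi\bar\chi^y\|_{L^2_{T,x}}\lesssim L^{-1}\sigma(\psi)\sigma(\chi).
\end{equation}

\subsection{The case of separated frequencies}
We will meet bounded coefficients $q(t,x)$ such that
\begin{equation}\label{coef}
|q^y-q|\lesssim|g_1^y-g_1|^{1/2}+|g_2^y-g_2|^{1/2},\qquad\|g_i\|_{L^\infty_TH^1}\lesssim1 .
\end{equation}
The function $q_{>L}=q-\zeta(4D/L)q$ is an average of differences $q-q^y$ at scale $|y|\approx1/L$. Therefore, at each time,
\begin{equation}\label{qL}
\|q_{>L}\|_{L^4}\lesssim L^{-\frac12},\qquad
\|q_{>L}\|_{L^\infty}\lesssim\min\Big(L^{-\frac14},\,L^{-\frac12}\max_i\|\partial_xg_i\|_{L^\infty}^{\frac12}\Big).
\end{equation}

\begin{lemma}\label{lem-far}
Let $\psi,\chi$ be waves of frequencies $N$ and $M\not\sim N$, and let $L=\max(M,N)$. If $q$ satisfies \eqref{coef} and $k\in L^1$ has its spectrum in $J_N$, then
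\[
\sup_{y,y'}\big\|\psi^y\cdot k*(q\re\chi^{y'})\big\|_{L^1_{T,x}}\lesssim\frac{T^{3/4}}L\|k\|_{L^1}\big(\sigma(\psi)\sigma(\chi)c(\psi)c(\chi)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The distance between $J_N$ and $\pm J_M$ is at least $7L/12$, so $q$ can be replaced by $q_{>L}$. The left side is then at most $\|k\|_{L^1}\|q_{>L}\|_{L^\infty_TL^4}\sup_y\|\psi\chi^y\|_{L^1_TL^{4/3}}$. We conclude by \eqref{qL}, \eqref{trans} and the interpolation inequality
\[
\|g\|_{L^1_TL^{4/3}}\le T^{3/4}\|g\|_{L^\infty_TL^1}^{1/2}\|g\|_{L^2_{T,x}}^{1/2}.\qedhere
\]
\end{proof}

\subsection{The case of comparable frequencies}
Let $z\in L^2(\R)$ have its spectrum in $[-11N,11N]$. We measure its distance from a monochromatic wave near $x$ by
\[
B_z(x)=\sup_{y,y'}\cro{Ny}^{-2}\cro{Ny'}^{-2}\big|\partial_x(z^y\bar z^{y'})(x)\big|.
\]
By \eqref{peetre}, $B_z\lesssim N(z^\sharp)^2$. The first inequality of \eqref{peetre}, used in $y$ and in $y'$, also gives
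\begin{equation}\label{B}
B_z\lesssim\iint|\partial_x(z^y\bar z^{y'})|\,\frac{N^2\,dy\,dy'}{\cro{Ny}^2\cro{Ny'}^2}.
\end{equation}

\begin{lemma}\label{lem-null}
Let $N>1$ and let $k$ satisfy \eqref{kernel}, with spectrum in $J_N$. Let $h\in C^1(\R,\R)$ satisfy $h(0)=0$ and $|h'(r)|\lesssim|r|^{1/2}$. Then, at every point,
\[
\Big|\re\Big(\overline{k*z}\cdot k'*h(2\re z)\Big)\Big|\lesssim(z^\sharp)^{1/2}B_z\lesssim N^{1/2}B_z^{1/2}(z^\sharp)^{3/2}.
\]
\end{lemma}

\begin{proof}
We work at $x=0$. First replace $z$ by $z_0(y)=Re^{i(\kappa y+\vartheta)}$, with $R,\kappa,\vartheta$ real. Since $h(2R\cos\cdot)$ is real and even, $h(2\re z_0)=\sum_jh_je^{ij(\kappa y+\vartheta)}$ with real $h_j$. Thus
\[
\overline{k*z_0}(0)\cdot k'*h(2\re z_0)(0)=R\sum_jij\kappa\,h_j\,\overline{\hat k(\kappa)}\,\hat k(j\kappa)\,e^{i(j-1)\vartheta}.
\]
Only the term $j=1$ can be nonzero, and it is purely imaginary. So the left side of the lemma vanishes for $z_0$.

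For general $z\neq0$, write $\varepsilon=z^\sharp(0)$ and $B=B_z(0)$. Choose $y_0$ with $|z(y_0)|=\varepsilon\cro{Ny_0}^2$, and set $\lambda=-\overline{z'(y_0)}/\overline{z(y_0)}$. The definition of $B$, used at $(y,y_0)$ and at $(y_0,y_0)$, gives
\[
|z'(y)-\lambda z(y)|\le\frac B\varepsilon\cro{Ny}^2,\qquad|\re\lambda|\le\frac B{2\varepsilon^2}.
\]
With $\kappa=\im\lambda$ we get $|z'-i\kappa z|\le2B\varepsilon^{-1}\cro{Ny}^2$. Hence $z_0(y)=z(0)e^{i\kappa y}$ satisfies
\[
|z-z_0|\lesssim\frac B{N\varepsilon}\cro{Ny}^3,\qquad
|h(2\re z)-h(2\re z_0)|\lesssim\frac B{N\varepsilon^{1/2}}\cro{Ny}^4 .
\]
Moreover $|k*z(0)|\lesssim\varepsilon$ and $|k'*h(2\re z_0)(0)|\lesssim N\varepsilon^{3/2}$. By \eqref{kernel}, replacing $z$ by $z_0$ therefore costs $O(\varepsilon^{1/2}B)$.
\end{proof}

\subsection{The a priori estimate}
Let $u$ be a solution, and set
\[
K=2+\|u\|_{L^\infty_TH^2},\qquad\gamma_N=\min(N^{-1/4},K^{1/2}N^{-1/2}).
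\]
Because $f$ is rough, the low frequencies of $u$ create high frequencies in $f(u)$. To remove this contribution we define
\begin{equation}\label{psi}
\ell_N=\sum_{M<N/8}P_Mu,\qquad r_N=\partial_x^{-2}P_N^+f(\ell_N),\qquad\psi_N=P_N^+u+r_N,
\end{equation}
with $\ell_N=r_N=0$ for $N\le8$. We regard $\psi_N$ as a wave with $V=P_{\le N}a(\ell_N)$, and $r_N$ as a wave with $V=0$. Let $\sigma_N=\sigma(\psi_N)$, $c_N=c(\psi_N)$ and
\[
\tilde\sigma_N=\sum_{M\sim N}\sigma_M,\qquad\tilde c_N=\sum_{M\sim N}c_M,\qquad\Lambda=1+\sum_MM\sigma_M .
\]
Fix $s'\in(2,5/2)$, on which constants may now depend. A \emph{weight} is a sequence such that $\nu_1=1$ and $\nu_N\le\nu_{\theta N}\le\theta^{s'}\nu_N$. We write $\|g\|_\nu^2=\sum\nu_N^2\|P_Ng\|_{L^2}^2$.

\begin{proposition}\label{prop}
There is $\delta>0$ such that, if $T\le\delta(\log K)^{-2/3}$, then $\Lambda\lesssim\log K$ and, for every weight $\nu$,
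\[
\sup_{t\in I}\|u(t)\|_\nu^2+\sum_N\nu_N^2\sigma_N^2\lesssim\|u(0)\|_\nu^2+K .
\]
\end{proposition}

\begin{proof}
We write $\ell=\ell_N$ when $N$ is fixed.

\emph{Step 1: first bounds.} The spectrum of $\ell$ lies in $[-N/6,N/6]$, so $\partial_x^3r_N=P_N^+(a(\ell)_{>N}\,\ell_x)$. Also $\partial_tr_N=\partial_x^{-2}P_N^+(a(\ell)\ell_t)$, and $\|\ell_t\|_{L^2}\lesssim\min(N^2,NK)$ by \eqref{gkdv}. With \eqref{qL} this gives
\begin{equation}\label{r}
\|r_N\|_{L^\infty_TL^2}\lesssim N^{-3}\gamma_N,\qquad\sigma(r_N)\lesssim N^{-3/2},\qquad c_N\lesssim\min(N^{-1},KN^{-2}).
\end{equation}
The equation for $\psi_N$ is
\begin{equation}\label{eqpsi}
(\partial_t+\partial_x^3)\psi_N=-\partial_xP_N^+\big(q\,(u-\ell)\big)+\partial_tr_N,\quad q=\int_0^1a\big(\ell+\lambda(u-\ell)\big)d\lambda .
\end{equation}
Both $q$ and $a(\ell)$ satisfy \eqref{coef}. The right side of \eqref{eqpsi} is $O(K/N)$ in $L^2$, whence the crude bound
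\begin{equation}\label{crude}
\sigma_N\lesssim KN^{-3/2}.
\end{equation}
In particular $\Lambda$ is finite.

\emph{Step 2: the frequencies far from $N$.} Decompose $u=\ell+Z+H$, where
\[
z=\sum_{M\sim N}\psi_M,\qquad Z=2\re z,\qquad H=2\re\Big(\sum_{M>8N}\psi_M-\sum_{M\ge N/8}r_M\Big),
\]
and define
\[
d_N=\int\big(|\ell^y-\ell|+|H^y|+|H|\big)\frac{N\,dy}{\cro{Ny}^3}.
\]
Let $\chi$ be any wave with frequency in $[N/2,2N]$. Since $P_Mu=2\re(\psi_M-r_M)$, estimates \eqref{trans} and \eqref{r} yield, uniformly in $y$,
\begin{align*}
\|\chi\,\ell_x^y\|_{L^2_{T,x}}&\lesssim N^{-1}\sigma(\chi)\sum_{M<N/8}M(\sigma_M+M^{-3/2}),\\
\|\chi H^y\|_{L^2_{T,x}}&\lesssim\sigma(\chi)\Big(\sum_{M>8N}M^{-1}\sigma_M+N^{-5/2}\Big).
\end{align*}
In the second line we used $\|r_M\|_{L^\infty}\lesssim M^{-5/2}$. It follows that
\begin{equation}\label{d}
\sup_y\|d_N\,\chi^y\|_{L^2_{T,x}}\lesssim N^{-2}\Lambda\,\sigma(\chi).
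\end{equation}

\emph{Step 3: the main inequality.} With $w(\lambda)=\min(\lambda^3,\lambda^{-1})$, we claim that
\begin{multline}\label{main}
\sigma_N^2\lesssim\|\psi_N(0)\|_{L^2}^2+N^{-2}\gamma_N\tilde c_N+T^{3/4}(\Lambda\tilde\sigma_N)^{1/2}\tilde c_N^{3/2}\\
+T^{3/4}\sum_Mw(M/N)(\sigma_N\sigma_Mc_Nc_M)^{1/2}.
\end{multline}
By \eqref{sigma}, we have to estimate $S[\varphi]$ for $\varphi=b(D/N)\psi_N$. If $N\le8$, then $\|S[\varphi]\|_{L^1_{T,x}}\lesssim c_N$, which is enough. Let $N>8$ and let $k$ be the kernel of $b(D/N)P_N^+$. We have
\[
\ell_t=-2\sum_{M<N/8}\partial_x^3\re\psi_M+g,\qquad g=\sum_{M<N/8}\big(2\partial_x^3\re r_M-P_M\partial_xf(u)\big).
\]
Here $g$ has its spectrum in $[-N/6,N/6]$, and $\|g\|_{L^2}\lesssim1+\sum\gamma_M\lesssim1$. Equation \eqref{eqpsi} becomes $(\partial_t+\partial_x^3)\varphi=G_0+G_1+G_2$, with
\begin{align*}
G_0&=-k'*(qZ),\\
G_1&=-2\sum_{M>8N}k'*(q\re\psi_M)-2\sum_{M<N/8}\partial_x^{-2}k*\big(a(\ell)\,\partial_x^3\re\psi_M\big),\\
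G_2&=2\sum_{M\ge N/8}k'*(q\re r_M)+\partial_x^{-2}k*\big(a(\ell)_{>N}\,g\big).
\end{align*}
By Lemma \ref{lem-far}, $\|\varphi G_1\|_{L^1_{T,x}}$ is bounded by the last term of \eqref{main}. By \eqref{r} and \eqref{qL}, $\|G_2\|_{L^2}\lesssim N^{-2}\gamma_N$, so $\|\varphi G_2\|_{L^1_{T,x}}$ is bounded by the second term.

There remains $2\re(\bar\varphi G_0)+\partial_x(V|\varphi|^2)$. Let $\phi=k*z=k*Z$. The difference $\varphi-\phi$ involves only the $r_M$ with $M\sim N$, so it is $O(N^{-3}\gamma_N)$ in $L^2$. Replacing $\varphi$ by $\phi$ thus costs $O(N^{-2}\gamma_N\tilde c_N)$ in $L^1_{T,x}$. Now fix $(t,x)$ and set
\[
h(r)=f(\ell(x)+r)-f(\ell(x))-a(\ell(x))\,r .
\]
This function satisfies the assumptions of Lemma \ref{lem-null}. From the definition of $V$ and the H\"older continuity of $a$,
\[
|V-a(\ell)|+N^{-1}|V_x|\lesssim d_N^{1/2}.
\]
Consequently, at any other point $x'$,
\[
\big|(qZ-h(Z))(x')-V(x)Z(x')\big|\lesssim\big(|\ell(x')-\ell(x)|+|H(x')|+d_N(x)\big)^{1/2}|Z(x')|.
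\]
Integrating against $k'(x-x')$ we obtain, at the point $x$,
\[
G_0=-k'*h(Z)-V\phi_x+O\big(Nd_N^{1/2}z^\sharp\big).
\]
Since $|\phi|\lesssim z^\sharp$, Lemma \ref{lem-null} gives
\[
\big|2\re(\bar\phi G_0)+\partial_x(V|\phi|^2)\big|\lesssim\big(NB_z+N^2d_N|\phi|\big)^{1/2}(z^\sharp)^{3/2}.
\]
By \eqref{B} and Lemma \ref{lem-bil}, $N\|B_z\|_{L^2_{T,x}}\lesssim N\tilde\sigma_N^2\lesssim\Lambda\tilde\sigma_N$. Only the $\psi_M$ with $N/2\le M\le2N$ contribute to $\phi$, so \eqref{d} gives $N^2\|d_N\phi\|_{L^2_{T,x}}\lesssim\Lambda\tilde\sigma_N$. Finally $\|z^\sharp\|_{L^\infty_TL^2}\lesssim\tilde c_N$. H\"older's inequality now produces the third term of \eqref{main}, and the claim is proved.

\emph{Step 4: the bound on $\Lambda$.} Let $m=1+\sup_NN\sigma_N$, which is finite. Using \eqref{crude} for $N\ge K^2$, we get $\Lambda\lesssim m\log K$. We multiply \eqref{main} by $N^2$ and use $c_M\lesssim M^{-1}$. This yields
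\[
m^2\lesssim1+T^{3/4}(\Lambda m)^{1/2}+T^{3/4}m\lesssim\big(1+T^{3/4}(\log K)^{1/2}\big)m .
\]
For $\delta\le1$ it follows that $m\lesssim1$ and $\Lambda\lesssim\log K$. In particular $T^{3/4}\Lambda^{1/2}\lesssim\delta^{3/4}$.

\emph{Step 5: weighted bounds.} By monotone convergence we may replace $\nu_N$ by $\min(\nu_N,R)$, so that $\Sigma^2=\sum\nu_N^2\sigma_N^2$ is finite. We multiply \eqref{main} by $\nu_N^2$, use $c_M\lesssim\sigma_M$ this time, and sum over $N$. Schur's test applies to the last term, since
\[
w(M/N)\,\nu_N/\nu_M\le\min\big((M/N)^{1/2},N/M\big).
\]
Moreover $\sum\nu_N^2N^{-4}\gamma_N^2\lesssim K$ because $s'<5/2$, and $\sum\nu_N^2\|r_N\|_{L^\infty_TL^2}^2\lesssim1$. Hence
\[
\Sigma^2\lesssim1+\|u(0)\|_\nu^2+K^{1/2}\Sigma+\delta^{3/4}\Sigma^2 .
\]
For small $\delta$ this bounds $\Sigma$, and the bound on $u$ follows from \eqref{psi}.
\end{proof}

\subsection{The difference of two solutions}
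\begin{proposition}\label{prop-diff}
Let $u_1,u_2$ be two solutions with $2+\|u_i\|_{L^\infty_TH^2}\le K$. If $T$ is small enough, depending only on $K$ and $f$, then
\[
\|u_1-u_2\|_{L^\infty_TH^{-1/2}}\le C(K,f)\|u_1(0)-u_2(0)\|_{H^{-1/2}}.
\]
\end{proposition}

\begin{proof}
Here constants may depend on $K$. We apply Proposition \ref{prop} to each solution with $\nu_N=N^2$. Together with Lemma \ref{lem-bil}, it shows that the objects attached to $u_i$ in its proof satisfy
\begin{equation}\label{Z}
\Lambda^{(i)}\lesssim1,\qquad\|Z^{(i)}\|_{L^2_TL^\infty}\lesssim N^{-2}.
\end{equation}
The difference $v=u_1-u_2$ solves
\[
v_t+v_{xxx}+\partial_x(qv)=0,\qquad q=\int_0^1a(u_2+\lambda v)\,d\lambda,
\]
and $q$ satisfies \eqref{coef}. We regard $P_N^+v$ as a wave with $V=P_{\le N}q$, and set $\eta_N=\sigma(P_N^+v)$. The equation shows that $\eta_N^2\lesssim N\|P_Nv\|_{L^\infty_TL^2}\lesssim1$.

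Let $k$ be the kernel of $b(D/N)P_N^+$, and let $\varphi=k*v$ and $W=\sum_{M\sim N}P_Mv$. Then $(\partial_t+\partial_x^3)\varphi=-k'*(qv)$. By Lemma \ref{lem-far}, the contribution of $v-W$ to $\|S[\varphi]\|_{L^1_{T,x}}$ is
\[
\lesssim T^{3/4}\eta_N\sum_M\min(1,N/M)\,\eta_M .
\]
For the rest no cancellation is needed. Set
\[
o_N=\sum_{i=1,2}\int|u_i^y-u_i|\frac{N\,dy}{\cro{Ny}^3}\lesssim\sum_{i=1,2}\big(d_N^{(i)}+\|Z^{(i)}(t)\|_{L^\infty}\big).
\]
By \eqref{d} and \eqref{Z}, $\|o_N\varphi\|_{L^2_{T,x}}\lesssim N^{-2}\eta_N$. Since $\varphi=k*W$, we also have
\[
|k'*(qW)-V\varphi_x|+|V_x\varphi|\lesssim No_N^{1/2}W^\sharp .
\]
The remaining part of $S[\varphi]$ is therefore $O\big(N(o_N|\varphi|)^{1/2}|\varphi|^{1/2}W^\sharp\big)$, and its $L^1_{T,x}$ norm is $\lesssim T^{3/4}\eta_N\sum_{M\sim N}\eta_M$. Altogether,
\[
\eta_N^2\lesssim\|P_Nv(0)\|_{L^2}^2+T^{3/4}\eta_N\sum_M\min(1,N/M)\,\eta_M .
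\]
We divide by $N$ and sum. By Schur's test, the finite quantity $\sum N^{-1}\eta_N^2$ is bounded by $C\|v(0)\|_{H^{-1/2}}^2+CT^{3/4}\sum N^{-1}\eta_N^2$. The result follows for small $T$.
\end{proof}

\subsection{End of the proof}\label{sec-end}
By the symmetry $(t,x)\mapsto(-t,-x)$ we only consider positive times. Fix $s'\in(s,5/2)$.

\emph{Conservation laws.} Let $u$ be a solution which is continuous with values in $H^2$, and let $U=u_{xx}+f(u)$. The mass is conserved since $\int u_xU=0$. With $P=P_{\le N}$ we have
\[
\frac d{dt}E(Pu)=-\int PU\;\partial_x\big(f(Pu)-Pf(u)\big)dx .
\]
The right side tends boundedly to $0$ as $N\to\infty$, because $f(Pu)\to f(u)$ in $H^1$. So the energy is conserved. By \eqref{hyp}, $F(r)\le C_\varepsilon r^2+\varepsilon r^6$ for each $\varepsilon>0$. The inequality $\|u\|_{L^6}^6\lesssim\|u\|_{L^2}^4\|u_x\|_{L^2}^2$ then gives $\|u(t)\|_{H^1}\le A$, with $A$ depending only on $f$ and $\|u_0\|_{H^1}$.

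\emph{Global bounds.} Let $K_0=2+\|u_0\|_{H^2}$. With $\nu_N=N^2$, Proposition \ref{prop} gives $K\lesssim K_0+K^{1/2}$, that is $K\le C_1K_0$, whenever $T\le\delta(\log K)^{-2/3}$. By continuity in $T$, the proposition applies up to the time $\delta(\log(2C_1K_0))^{-2/3}$. The constants depend on $u$ only through $A$, so we can iterate. The $n$-th step has length $\gtrsim(n+\log K_0)^{-2/3}$, and this series diverges. Any time $t$ in the interval of existence is thus reached after $n\lesssim t^3+\log K_0$ steps. For every weight with $\nu_N\ge N^2$ we conclude that
\begin{equation}\label{global}
\|u(t)\|_\nu\le K_0^Ce^{Ct^3}\big(1+\|u_0\|_\nu\big).
\end{equation}
The choice $\nu_N=N^s$ gives the bound stated in the theorem.

\emph{Existence.} Let $\mathcal K$ be a compact subset of $H^s$. Its high frequency tails are uniformly small. Hence there is a weight with $\nu_N\ge N^s$ and $\nu_N/N^s\to\infty$ for which $\mathcal K$ is bounded in the norm $\|\cdot\|_\nu$. Let $u_0\in\mathcal K$, and let $f_n$ be the mollification of $f$ at scale $1/n$, minus its value at $0$. The local $C^{1/2}$ bounds on $f_n'$ and the upper bounds on its primitive $F_n$ are uniform in $n$.

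Kato's theorem \cite{K} states that, for a smooth flux and $H^2$ data, \eqref{gkdv} has a solution in $C([0,T],H^2)$, where $T$ depends only on the flux and on the $H^2$ norm of the data. By \eqref{global}, the solution $u_n$ with flux $f_n$ and data $u_0$ is global. On bounded time intervals it is bounded in $\|\cdot\|_\nu$ and Lipschitz with values in $H^{-1}$, uniformly in $n$. A subsequence therefore converges locally uniformly to a solution $u$ of \eqref{gkdv} with $u(0)=u_0$ and the same bounds. Since $\nu_N/N^s\to\infty$, these bounds imply that $u$ is continuous with values in $H^s$.

\emph{Uniqueness and continuity.} Uniqueness and the Lipschitz bound follow by iterating Proposition \ref{prop-diff}, with the help of \eqref{global}. Finally, let $u_{0,n}\to u_0$ in $H^s$, and choose $\nu$ for the compact set formed by this sequence and its limit. The solutions converge in $C([0,T],H^{-1/2})$ and are bounded in $\|\cdot\|_\nu$ by \eqref{global}. They therefore converge in $C([0,T],H^s)$. This completes the proof of Theorem \ref{th}.

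\end{document}
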